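\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rt}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\ii}{\mathrm i}
\newcommand{\Uso}{U_q(\mathrm{so}_n)}
\newcommand{\sect}[1]{\bigskip\centerline{\textsc{#1}}\nopagebreak\medskip}
\newcommand{\step}[1]{\medskip\centerline{\textit{#1}}\nopagebreak\smallskip}

\begin{document}

\begin{center}\bfseries
A SHORT PROOF OF THE GEL'FAND--TSETLIN FORMULAS\\
FOR THE $q$-DEFORMED ALGEBRAS $\Uso$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short self-contained proof is given of the theorem of Gavrilik and Iorgov
that, for $q$ not a root of unity, the $q$-analogues of the Gel'fand--Tsetlin
formulas define finite dimensional irreducible representations of the
nonstandard algebra $\Uso$. After a rescaling of the basis, the trilinear
relations follow from a three-term identity for $q$-numbers and the sum of
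residues of one rational function. Boundary schemes and irreducibility are
treated in full. The original assertion on $*$-representations needs a
correction for $|q|=1$, and its sharp form is proved.
\end{abstract}

\sect{1. Introduction}

The Drinfeld--Jimbo deformations [1],[2] of the orthogonal Lie algebras do not
respect the chain $\mathrm{so}_n\supset\mathrm{so}_{n-1}\supset\cdots$ on which
the Gel'fand--Tsetlin (GT) basis [3] rests. The \emph{nonstandard} deformation
$\Uso$ of Gavrilik and Klimyk [4] does, and Gavrilik and Iorgov [5] proved that
a $q$-analogue of the GT formulas gives its representations. Their proof
separates four trilinear relations and up to six families of basis vectors in a
relation. It reduces the hardest families to an identity established by
induction, and it refers to the classical case for irreducibility.

The finite dimensional irreducible representations were later classified by
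means of a Wigner--Eckart theorem [6] and by means of Verma modules [7]. Disch
[8] gave a rational form of the GT formulas for generic schemes. Closest to our
method are the difference operator realizations of shifted twisted Yangians and
their $q$-analogues, due to Lu, Wang and Weekes [9],[10] and to Li and
Prze\'zdziecki (see the account in [11]), which follow the model of [12]. In [9]
the trilinear relations are checked case by case with the help of residues. In
[11] such realizations are obtained by pullback from shifted quantum loop
algebras, and the relations are checked in constructing the underlying
coaction. These operators have indeterminate entries. To reach the theorem of
[5] from them, one would still have to specialize at points where coefficients
have poles, restore the normalization, and prove irreducibility.

Our aim is a direct proof in which the four relations become a single
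computation. Given one transition made by a generator, we rescale the basis so
that this transition has a constant matrix element. The neighbouring generator
then depends on the changing entry through just one $q$-number. This $q$-number
drops out of the trilinear relation, and its zeros dispose of the boundary
terms. Removing radicals by rescaling is a familiar device (cf.\ [8]); what we
add is to adapt the rescaling to the transition. The remaining steps, pairwise
cancellation and summation of residues, are known techniques (cf.\ [9], and [13]
for a proof by a rational function identity in type A). The idea of treating the
diagonal matrix element as the contribution of an extra entry $-\frac12$ is
implicit in [5]. No result of these papers is used below.

\sect{2. The algebras $\Uso$ and $q$-numbers}

Let $q\in\mathbb C\setminus\{0\}$ not be a root of unity, and fix $q^{1/2}$. For
$q=e^h$ or $q=e^{\ii h}$ with $h$ real, take $e^{h/2}$ or $e^{\ii h/2}$. For
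$t\in\frac12\mathbb Z$ put
\[
[t]=\frac{q^t-q^{-t}}{q-q^{-1}},\qquad \{t\}=q^t+q^{-t}.
\]
The complex algebra $\Uso$, $n\ge3$, has generators $I_{k+1,k}$, $1\le k<n$, and
relations
\begin{gather}
X^2Y-[2]XYX+YX^2=-Y\qquad (X=I_{k+1,k},\ Y=I_{l+1,l},\ |k-l|=1),\label{tri}\\
I_{k+1,k}I_{l+1,l}=I_{l+1,l}I_{k+1,k}\qquad(|k-l|>1).\label{com}
\end{gather}
A representation $T$ is a $*$-representation of the compact real form if
\begin{equation}\label{star}
T(I_{k+1,k})^*=-T(I_{k+1,k}),\qquad 1\le k<n,
\end{equation}
with respect to a positive definite Hermitian form.

We have $\{t\}\ne0$ for all $t$, and $[t]\ne0$ for $t\ne0$. We use freely the
identities
\begin{gather*}
[s+t][s-t]=[s]^2-[t]^2,\qquad [t]\{t\}=[2t],\\
[t+1]+[t-1]=[2][t],\qquad [t+1]-[t-1]=\{t\}.
\end{gather*}
In particular, $[s]^2=[t]^2$ only if $|s|=|t|$. The three-term identity that we
need is
\begin{equation}\label{three}
[s][t]-[2][s][t+1]+[s+1][t+1]=[s][t]-[s-1][t+1]=[t-s+1].
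\end{equation}
Finally, fix a square root $\rt t=\rt{-t}$ of $[\,|t|\,]$ for each integer $t$,
and a square root of each $\{t\}$. Roots of positive numbers are taken positive;
otherwise the choice is arbitrary.

\sect{3. Representations in the Gel'fand--Tsetlin basis}

A \emph{signature} $\mathbf m_n=(m_{1,n},\dots,m_{r,n})$, $r=\lfloor n/2\rfloor$,
consists of integers only or of half-integers only, with
$m_{1,n}\ge\dots\ge m_{r,n}\ge0$ for odd $n$ and
$m_{1,n}\ge\dots\ge m_{r-1,n}\ge|m_{r,n}|$ for even $n$. Consider arrays of
numbers $m_{j,k}\in m_{1,n}+\mathbb Z$, $1\le j\le k/2$, $k\le n$, with top row
$\mathbf m_n$. Rows $0$ and $1$ are empty. We always describe a row by its
shifted \emph{entries}
\[
x_{j,k}=m_{j,k}+k/2-j .
\]
An array is a GT \emph{scheme} if adjacent rows interlace:
\begin{equation}\label{chain}
x_{1,k+1}>x_{1,k}>x_{2,k+1}>x_{2,k}>\dots>|x_{\rm last}|,
\end{equation}
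where $x_{\rm last}$ is the last entry of the even-numbered one of the two rows.
These are the usual betweenness conditions. The representation space has a basis
$v_\xi$ indexed by the schemes.

Let $x=(x_1,\dots,x_p)$, $p=\lfloor k/2\rfloor$, be row $k<n$, and call the
entries of rows $k\pm1$ its \emph{neighbours}. Three facts are immediate from
(\ref{chain}).
\begin{itemize}
\item[(S1)] For a neighbour $w$, the numbers $w\pm x_j$ lie in
$\mathbb Z+\frac12$. An array is a scheme if and only if each such number has a
prescribed sign, which depends only on the positions of the two entries.
\item[(S2)] If $x$ interlaces with at least one adjacent row, the numbers
$x_i\pm x_j$, $i\ne j$, are nonzero integers. For odd $k$, moreover, $x_p>0$,
and $x_p=\frac12$ forces a zero entry in that adjacent row.
\item[(S3)] The number of neighbours is odd ($k$ or $k-1$). In a scheme, exactly
$2j-1$ of them satisfy $|w|>|x_j|$, so an even number satisfy $|w|<|x_j|$.
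\end{itemize}

Row $k$ has $k$ \emph{moves}. A \emph{proper} move selects $j$ and
$\varepsilon=\pm1$ and increases $a=\varepsilon x_j$ by $1$; its \emph{label} is
the midpoint $u=a+\frac12$. For odd $k$ there is also the \emph{idle} move, which
changes nothing and has label $u=0$. The inverse of a move has label $-u$. We
index moves by their labels, counted with multiplicity. A neighbour $w$
\emph{blocks} a move if $|w|=|u|$. A proper move carries $w\pm a$ across the
midpoint $w\pm u$, so by (S1) it takes a scheme to a scheme exactly when it is
not blocked.

Define $T_{\mathbf m_n}(I_{k+1,k})v_\xi=\sum X_uv_{\xi'}$, the sum being over
the unblocked moves $\xi\to\xi'$ of row $k$. Here
\begin{align}
X_u&=\kappa\,\frac{\prod_w\rt{w+u}\rt{w-u}}{D_j(x)D_j(x')}
 &&\text{for a proper move }x\to x',\label{prop}\\
X_0&=\ii\,\frac{\prod_w[w]}{\prod_j[x_j+\hf][x_j-\hf]}
 &&\text{for the idle move},\label{idle}
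\end{align}
where $w$ runs over the neighbours, and
\begin{gather*}
D_j(x)=\nu_k(x_j)\prod_{i\ne j}\rt{x_i+x_j}\rt{x_i-x_j},\\
\kappa=\varepsilon,\ \ \nu_k(t)=\{t\}^{1/2}\ \ (k\text{ even}),\qquad
\kappa=1/[u],\ \ \nu_k(t)=\rt{2t}\ \ (k\text{ odd}).
\end{gather*}
By (S2) no denominator vanishes.

\medskip\noindent\textit{Remark 1.}
These are formulas (12)--(17) of [5]. The coordinates used there are
$l_{j,k}=x_{j,k}$ for even $k$ and $l_{j,k}=x_{j,k}+\frac12$ for odd $k$, and
the factor $d(l)$ is $(\{l\}\{l+1\})^{-1/2}$. Thus (\ref{prop}) gives $A^j_k$ for
even $k$ and $B^j_k$ for odd $k$, and (\ref{idle}) is $\ii C_k$. In [5] the
radicands stand between modulus bars. We read $|[t]|$ as $[\,|t|\,]$ and extract
roots factor by factor, which changes nothing for $q>0$.

\medskip\noindent\textit{Remark 2.}
The statement printed in [5] cannot be taken literally in two respects. Let
$n=3$ and $m_{1,3}=\frac32$. Let $v$ be the basis vector with
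$m_{1,2}=\frac32$, and let $\pm A$ be the matrix elements of $I_{32}$ between
$m_{1,2}=\frac12$ and $\frac32$. Relation (\ref{tri}) with $X=I_{32}$, applied
to $v$, forces
\[
A^2=\frac{[\frac32]}{2[\frac32]-[2][\frac12]}=\frac{[\frac32]}{\{\frac12\}}
=\frac{[3]}{\{\frac12\}\{\frac32\}} .
\]
First, a true modulus would replace $[3]$ by $|[3]|$, which is wrong unless
$[3]>0$. Second, [5] asserts (\ref{star}) for all $q=e^{\ii h}$, but $A^2<0$
when $2\pi/3<h<\pi$. For a positive form satisfying (\ref{star}), the
eigenvectors of $I_{21}$ would be orthogonal, giving
$A^2(v,v)=-(I_{32}^2v,v)=(I_{32}v,I_{32}v)\ge0$. So no such form exists. Part (b)
below says exactly what holds on the unit circle.

\medskip\noindent\textbf{Proposition.} {\itshape
Let $q$ not be a root of unity, and let $\mathbf m_n$ be any signature.

{\upshape(a)} The operators $T_{\mathbf m_n}(I_{k+1,k})$ satisfy
\eqref{tri}, \eqref{com} and define a finite dimensional irreducible
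representation of $\Uso$. Different signatures give inequivalent
representations.

{\upshape(b)} If $q=e^h$ or $q=e^{\ii h}$, $h\in\mathbb R$, then \eqref{star}
holds for a Hermitian form with $(v_\xi,v_\eta)=\pm\delta_{\xi\eta}$. It holds
for some positive definite form if and only if all the elements \eqref{prop} are
real, and the GT basis can then be taken orthonormal. This is always so for
$q=e^h$, and it is so for $q=e^{\ii h}$ whenever $|h|(2m_{1,n}+n-2)<\pi$.}

\medskip\noindent\textit{Proof.}
We denote generators and their operators by the same letters. The operator
$I_{k+1,k}$ changes only row $k$, and its matrix elements involve only rows $k$
and $k\pm1$. This gives (\ref{com}).

Let $X$ act on row $k$ and $Y$ on either adjacent row, and put
\[
R=YX^2-[2]XYX+X^2Y+Y.
\]
Fix schemes $\xi,\eta$ with $k$-th rows $x,x''$. We must show that the
coefficient $R_{\eta\xi}$ of $v_\eta$ in $Rv_\xi$ is zero. We may assume that,
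outside row $k$, the scheme $\eta$ results from $\xi$ by one move $\beta$ of the
row of $Y$. This move is unique.

Call a neighbour \emph{fixed} if $\beta$ does not change it, and call a move of
row $k$ \emph{open} if no fixed neighbour blocks it. A \emph{route} is a pair of
open moves $x\to x'\to x''$; we denote their labels by $u,u'$. Every row of a
route interlaces with the adjacent row on which $Y$ does not act. Hence, by (S2),
the denominators in (\ref{prop}), (\ref{idle}) are nonzero along every route.

In the next three steps $\beta$ is proper. The fourth step treats the idle
$\beta$.

\step{Rescaling of the basis}

Let $c$ be the entry changed by $\beta$, taken with the sign for which $\beta$
increases it. Thus $c=b$ in $\xi$ and $c=b+1$ in $\eta$, for some $b$. Choose a
nowhere vanishing function $\Gamma$ on $\mathbb Z+\frac12$ by the rule
\[
\Gamma(\pm\hf)=1,\qquad
\Gamma(t+\hf)=\rt t\,\Gamma(t-\hf)\quad(t\in\mathbb Z,\ t\ne0).
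\]
Multiply each basis vector by $\prod_j\Gamma(c+x_j)\Gamma(c-x_j)$, evaluated on
its own scheme. It suffices to prove $R_{\eta\xi}=0$ in the new basis.

The matrix element of $\beta$ is divided by
$\prod_j\rt{b+\hf+x_j}\rt{b+\hf-x_j}$, which is all of its dependence on row
$k$. It therefore becomes a constant $Y_\beta$. The element (\ref{prop}) of $X$ is
divided by $\rt{c+u}/\rt{c-u}$. Its factor $\rt{c+u}\rt{c-u}$ therefore becomes
$\rt{c-u}^2=\pm[c-u]$, with the sign that (S1) prescribes for
$c-\varepsilon x_j$. The element (\ref{idle}) already depends on $c$ through the
factor $\pm[c-0]$. So the new matrix elements of $X$ are
\begin{equation}\label{Z}
[c-u]\,Z_u ,
\end{equation}
where $Z_u$ is $X_u$ with the factor of the changing neighbour replaced by the
sign just described. It is defined for all moves of routes and does not depend
on $c$.

Each nonzero contribution to the cubic part of $R_{\eta\xi}$ comes from a route
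with $\beta$ inserted last, second or first. We may sum over \emph{all} routes
and insertions, using (\ref{Z}). Indeed, suppose that an intermediate array is
not a scheme. The moves are open, and the row of $Y$ is as in $\xi$ or as in
$\eta$, so the wrong sign in (S1) belongs to one of the numbers $c\pm x_j$. That
number has the right sign at both ends, so at some step it falls from $\frac12$
to $-\frac12$. Since $\beta$ increases it, this step is a move of row $k$ with
$u=c$, and the added term is zero by (\ref{Z}).

By (\ref{three}), the three insertions give $Y_\beta Z_{u'}Z_u$ times
\[
[b-u][b-u']-[2][b-u][b+1-u']+[b+1-u][b+1-u']=[u-u'+1].
\]
Hence, for either parity of $k$ and either position of the row of $Y$,
\begin{equation}\label{main}
R_{\eta\xi}=Y_\beta\Bigl(\delta_{x,x''}
+\sum_{\rm routes}[u-u'+1]\,Z_{u'}Z_u\Bigr).
\end{equation}

\step{Case $x''\ne x$}

If a route shifts one entry twice, then $u'=u+1$ and its term vanishes.
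Otherwise its moves shift different entries, or one of them is idle, and
exchanging them gives the only other route. In $Z_{u'}Z_u$ the order of the moves
affects only one factor of the denominator. For proper moves of $x_i$ and $x_j$
this is $\rt{x_i'+x_j'}^2\rt{x_i'-x_j'}^2$. For a proper move of $x_j$ and the
idle move it is $[x_j+\hf][x_j-\hf]$, evaluated where the idle move is made. In
both cases it equals
\[
[\,|u+u'|\,]\;[\,|u-u'+1|\,].
\]
Moreover $|u-u'|>1$ by (S2). In the first case $u-u'$ and $u-u'\pm1$ are nonzero
integers, and in the second $|u-u'|$ is the midpoint of two consecutive values
of $x_j$, both greater than $\frac12$. So the term of a route is the sign of
$u-u'$ times a quantity independent of the order, and the two terms cancel.

\step{Case $x''=x$}

Now a route is an open move followed by its inverse, so $u'=-u$. Put
\[
F(u)=\prod_{w\ \rm fixed}([w]^2-[u]^2),\qquad
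\Pi(u)=\prod_t([u]^2-[t]^2),
\]
where $t$ runs over the labels of the other $k-1$ moves of $x$. For the idle
move, (\ref{idle}) gives $Z_0^2=-F(0)/\Pi(0)$.

For a proper move of $x_j$ we have
$\rt{w+u}^2\rt{w-u}^2=\sigma_w([w]^2-[u]^2)$, where $\sigma_w$ is the sign of
$w^2-x_j^2$. The changing neighbour contributes just its $\sigma_w$ to
$Z_{-u}Z_u$, and $\prod_w\sigma_w=1$ by (S3). The entries $x_i$, $i\neq j$,
contribute to the denominator the nonzero product
\begin{align*}
Q&=\prod_{i\ne j}[x_i+a+1][x_i-a]\,[x_i+a][x_i-a-1]\\
 &=\prod_{i\ne j}([u]^2-[\hf+x_i]^2)([u]^2-[\hf-x_i]^2).
\end{align*}
No sign arises here, because consecutive nonzero integers have equal signs. The
other move of $x_j$ has label $1-u$, and $[u]^2-[1-u]^2=[2u-1]$. Thus
\begin{equation}\label{sq}
\begin{aligned}
Z_{-u}Z_u&=\frac{-F(u)}{[2u-1][2u+1][u]^2Q},&\quad \Pi(u)&=[2u-1][u]^2Q
 &\quad&(k\text{ odd}),\\
Z_{-u}Z_u&=\frac{-F(u)}{\{u-\hf\}\{u+\hf\}Q},& \Pi(u)&=[2u-1]Q
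 &&(k\text{ even}).
\end{aligned}
\end{equation}
There are $k-1$ fixed neighbours for odd $k$ and $k-2$ for even $k$. Let $W$ be
their list, with $\frac12$ appended in the latter case. All three formulas for
$Z_{-u}Z_u$ then say that
\begin{equation}\label{rho}
-[2u+1]Z_{-u}Z_u=\rho(u),\qquad\text{where}\quad
\rho(u)=\frac{\prod_{w\in W}([u]^2-[w]^2)}{\Pi(u)} .
\end{equation}
For $u=\frac12$, that is, for the two moves of an entry $x_p=0$, the quotient
$([u]^2-[\hf]^2)/[2u-1]=[u+\hf]/\{u-\hf\}$ inside $\rho(u)$ stands for its value
$\frac12$. By Proposition A of the Appendix, the sum of $\rho(u)$ over the open
moves is $1$. So (\ref{main}) vanishes.

\step{Case of idle $\beta$}

Here $k$ is even and all $k-1$ neighbours are fixed, so routes pass through
schemes only. No rescaling is needed, and the computations of $Z_{u'}Z_u$ above,
including (\ref{sq}), hold with $Z_u=X_u$. The matrix element of $\beta$ is
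$Y_\beta G(x)$, where $G(x)=\prod_j[x_j]$ and $Y_\beta$ does not depend on row
$k$. (If its denominator vanishes, $\beta$ is always blocked and we put
$Y_\beta=0$.) Hence
\begin{gather*}
R_{\eta\xi}=Y_\beta\Bigl(\delta_{x,x''}G(x)+\sum_{\rm routes}g\,Z_{u'}Z_u\Bigr),\\
g=G(x)-[2]G(x')+G(x'').
\end{gather*}
Let $x''\ne x$. If one entry is shifted twice, then $g=0$. Otherwise
(\ref{three}), with $s=u'-\frac12$ and $t=u-\frac12$, shows that $g$ is
$[u-u'+1]$ times a factor independent of the order. The two routes cancel as
before.

Let $x''=x$. If $x_p=0$, then $G(x)=0$ and only the routes through $x'_p=\pm1$ can
contribute. They have equal $Z_{-u}Z_u$ and opposite $g$. If $x_p\ne0$, then
\[
g=G(x)\,\frac{2[a]-[2][a+1]}{[a]}=-G(x)\,\frac{\{u+\hf\}}{[u-\hf]} .
\]
Since $k-1$ is odd, (\ref{sq}) gives $gZ_{-u}Z_u=-G(x)\rho(u)$, where $W$ is now
the list of all neighbours. Proposition A again gives $R_{\eta\xi}=0$. This proves
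(\ref{tri}).

\step{Finite dimensionality and irreducibility}

By (\ref{chain}) there are finitely many schemes. We prove irreducibility and
inequivalence together by induction on $n$. We start at $n=2$, with the distinct
one dimensional representations $I_{21}=\ii[m]$, $m\in\frac12\mathbb Z$.

Let $y$ be the top row. The possible rows $x$ with number $n-1$ form a product of
intervals, which we call the box of $y$. By induction, the restriction to
$U_q(\mathrm{so}_{n-1})$ is a direct sum of inequivalent irreducible blocks, one
for each $x$. So an invariant subspace is a sum of blocks. Suppose that $x$ and
$x'$ lie in the box and that $x'$ arises by adding $1$ to one entry of $x$. The
row $z_i=x_i-\frac12$, $i\le(n-2)/2$, interlaces with both, and repeating this
rule supplies the lower rows of a scheme. The corresponding elements
(\ref{prop}) of $I_{n,n-1}$ are nonzero and join the two blocks in both
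directions. As the box is connected, the representation is irreducible.

Equivalent representations have the same box. The box determines $y$, except for
the sign of its last entry $y_r$ when $n$ is even. Suppose that $y_r\ne0$ and
that the two signs give equivalent representations. By Schur's lemma an
equivalence is scalar on each block, so it preserves the diagonal elements
(\ref{idle}) of $I_{n,n-1}$. But these change sign with $y_r$, and they are
nonzero when $z_i=x_i-\frac12$, since then $z_i\ge|y_r|$. This contradiction
completes the proof of (a).

\step{The $*$-property}

For the values of $q$ in (b), all $[t]$ and $\{t\}$ are real. Let $X_{\eta\xi}$
be the matrix of a generator in the original basis. Its diagonal is purely
imaginary, and $X_{\xi\eta}=-X_{\eta\xi}$ for $\xi\ne\eta$. So if the elements
(\ref{prop}) are real, (\ref{star}) holds with the GT basis orthonormal. Their
radicands are numbers $[t]$ with $0<t\le2x_{1,n}$ and $\{t\}$ with
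$|t|\le x_{1,n}$, where $2x_{1,n}=2m_{1,n}+n-2$. These are positive for $q=e^h$.
For $q=e^{\ii h}$ they equal $\sin ht/\sin h$ and $2\cos ht$, and are positive
under the stated bound on $h$.

In general, put
\[
M(\xi)=\prod\Gamma(w+x_j)\Gamma(w-x_j)\ \prod\nu_k(x_j)\
\prod_{i<j}\rt{x_i+x_j}\rt{x_i-x_j},
\]
where $x$ runs over the rows $k<n$ of $\xi$ and $w$ over the entries of row
$k+1$. Let $s(\xi)$ be the sign of the nonzero real number $M(\xi)^2$. For a
proper move $\xi\to\eta$, the ratio $M(\eta)/M(\xi)$ consists of the same
radicals as (\ref{prop}), each to the power $\pm1$. So $X_{\eta\xi}$ is a real
multiple of it, and $\overline{X_{\eta\xi}}=s(\xi)s(\eta)X_{\eta\xi}$. This gives
(\ref{star}) for the form $(v_\xi,v_\eta)=s(\xi)\delta_{\xi\eta}$. By
irreducibility and Schur's lemma, every Hermitian form satisfying (\ref{star}) is
a multiple of this one. If one of them is positive definite, then $s$ is constant
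and the elements (\ref{prop}) are real. \hfill$\Box$

\sect{4. Summary and Outlook}

In the rescaled basis the four trilinear relations of [5] take the common form
(\ref{main}), and the idle move leads to the same sums without rescaling.
Off-diagonal terms cancel in pairs, and diagonal terms are the residues of one
rational function. Since the computation is made on the schemes themselves, no
passage from generic entries or from $q=1$ is needed. Irreducibility uses only
the branching visible in the formulas. It would be natural to try the same
rescaling on the representations of nonclassical type [6] and on those of the
noncompact real forms; we have not done so here.

\sect{Appendix}

We keep the notation of the proof, with $x''=x$. The list $W$ has $k-1$ members:
the fixed neighbours, together with an appended $\frac12$ if $k$ is even and
$\beta$ is proper.

\medskip\noindent\textbf{Proposition A.} {\itshape
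Unless $\beta$ is idle and $x_p=0$, the sum of $\rho(u)$ over the open moves of
$x$ equals $1$.}

\medskip\noindent\textit{Proof.}
Let $t$ run over the labels of all $k$ moves of $x$. The rational function
\[
\Phi(\lambda)=\frac{\prod_{w\in W}(\lambda-[w]^2)}{\prod_t(\lambda-[t]^2)}
\]
behaves like $1/\lambda$ at infinity, so its finite residues add up to $1$. We
identify them.

If $x_p=0$, the two moves of $x_p$ have the same label $\frac12$. Cancel one of
these labels against the appended member of $W$. By the convention following
(\ref{rho}), $\rho$ for each of the two moves is half of the same expression
formed from the shortened lists. So we may count them as a single move.

The absolute values of the labels are now
\[
x_1+\hf>x_1-\hf\ge x_2+\hf>\dots\ge|x_p|+\hf>|x_p|-\hf ,
\]
with the last term omitted if $x_p=0$, and followed by $0$ if $k$ is odd. If
$|u|$ occurs once, the residue of $\Phi$ at $[u]^2$ is $\rho(u)$, and this is zero
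when the move is not open. If $|u|$ occurs twice, then either
$|u|=x_j-\frac12=|x_{j+1}|+\frac12$, or $k$ is odd and $|u|=x_p-\frac12=0$. In
both cases (\ref{chain}) forces a definite entry of row $k+1$ and a definite entry
of row $k-1$ to equal $|u|$. This holds in $\xi$ and in $\eta$ alike, so both
entries are fixed neighbours. Hence neither of the two moves is open, and $\Phi$
has no pole at $[u]^2$. \hfill$\Box$

\sect{Bibliography}

{\small
\begin{enumerate}\itemsep0pt
\item V. G. Drinfeld, \textit{Hopf algebras and the quantum Yang--Baxter
equation}, Sov. Math. Dokl. \textbf{32} (1985), 254--258.
\item M. Jimbo, \textit{A $q$-difference analogue of $U(\mathfrak g)$ and the
Yang--Baxter equation}, Lett. Math. Phys. \textbf{10} (1985), 63--69.
\item I. M. Gel'fand and M. L. Tsetlin, \textit{Finite dimensional
representations of the group of orthogonal matrices}, Dokl. Akad. Nauk SSSR
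\textbf{71} (1950), 1017--1020.
\item A. M. Gavrilik and A. U. Klimyk, \textit{$q$-Deformed orthogonal and
pseudo-orthogonal algebras and their representations}, Lett. Math. Phys.
\textbf{21} (1991), 215--220.
\item A. M. Gavrilik and N. Z. Iorgov, \textit{$q$-Deformed algebras $\Uso$ and
their representations}, Methods Funct. Anal. Topology \textbf{3} (1997), no.~4,
51--63; arXiv:q-alg/9709036.
\item N. Z. Iorgov and A. U. Klimyk, \textit{Classification theorem on
irreducible representations of the $q$-deformed algebra $U'_q(\mathrm{so}_n)$},
Int. J. Math. Math. Sci. (2005), no.~2, 225--262.
\item H. Wenzl, \textit{On representations of $U'_q\mathfrak{so}_n$},
arXiv:1805.06268.
\item J. Disch, \textit{Generic Gelfand--Tsetlin modules of quantized and
classical orthogonal algebras}, arXiv:2202.13488.
\item K. Lu, W. Wang and A. Weekes, \textit{Shifted twisted Yangians of
quasi-split ADE types}, arXiv:2512.19998.
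\item K. Lu, W. Wang and A. Weekes, \textit{Shifted affine iquantum groups of
quasi-split ADE types}, arXiv:2603.28446.
\item A. Appel, J.-R. Li, T. Prze\'zdziecki and B. Vlaar, \textit{Quantum loop
symmetric pairs and meromorphic abelian K-matrices}, arXiv:2611.17138.
\item A. Gerasimov, S. Kharchev, D. Lebedev and S. Oblezin, \textit{On a class of
representations of the Yangian and moduli space of monopoles}, Comm. Math. Phys.
\textbf{260} (2005), 511--525.
\item P. Hersh and C. Lenart, \textit{Combinatorial constructions of weight
bases: the Gelfand--Tsetlin basis}, Electron. J. Combin. \textbf{17} (2010), R33.
\end{enumerate}}

\end{document}
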